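\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\nq}{\neg_q}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\title{The Dimension of Impredicativity \\ in Intensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

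\begin{document}

\maketitle

\begin{abstract}
Classical logic forces the types of an impredicative universe to be propositions, whereas realizability provides impredicative universes of sets, of groupoids and of higher types. We show that these are different degrees of impredicativity, and that laws of propositional logic separate them. Let $\DM_k$ say that one of any $k$ pairwise incompatible propositions is false; $\DM_2$ is De Morgan's law. We prove in intensional type theory that $\DM_{n+2}$ forces the types of every impredicative universe to be $(n-1)$-types, up to double negation. This bound is attained in every dimension. For each $n\geq 0$ we construct a realizability model of $\DM_{n+3}$, Church's thesis and propositional resizing that has a univalent impredicative universe containing $\N$ and $K(\Z,n)$, and in which no impredicative universe contains $K(\Z/2,n+1)$. In particular, impredicativity for sets does not imply impredicativity for groupoids. The bound comes from applying Hurkens's paradox to a sphere made of truth values, and the models from a higher-dimensional majority vote.
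\end{abstract}

{\small \tableofcontents}

\section{Introduction}\label{sec:introduction}

A universe of types is \textit{impredicative} if it is closed under all dependent products, however large the indexing type. It has long been known that classical logic makes such a universe degenerate. Polymorphism has no set-theoretic model \citep{reynolds84}, and in the calculus of constructions excluded middle implies that every small type is a proposition \citep{coquand89,barbanera96}. The standard way out is realizability, where the modest sets form an impredicative universe containing the natural numbers \citep{hyland88}.

In intensional type theory there is more to ask, because types have a dimension: propositions are $(-1)$-types, sets are $0$-types, groupoids are $1$-types, and so on. \citet{speight24} obtains an impredicative universe of $1$-types from realizers that carry paths. He asks whether such universes can be made univalent, combined with propositional resizing and Church's thesis, and extended to higher dimensions. Impredicative universes of higher types also exist in cubical assemblies \citep{uemura18}, and have been announced for the effective $\infty$-topos \citep{aab25}. All of these constructions draw on the same resource as Hyland's, namely untyped realizers. One might therefore expect dimension to play no real part, so that a sufficiently rich model with an impredicative universe of sets would also have one of groupoids.

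\begin{quote}
We show that impredicativity in dimension $n+1$ is strictly stronger than impredicativity in dimension $n$, and that the two are separated by a single law of \textit{propositional} logic.
\end{quote}

The laws in question are weakenings of De Morgan's law. For $k\geq2$, the law $\DM_k$ is
\[
\bigwedge_{i\neq j}\neg(p_i\land p_j)\;\longrightarrow\;\neg p_0\lor\dots\lor\neg p_{k-1}.
\]
It mentions neither universes nor identity types. Our two main results are as follows.
\begin{itemize}
\item \textit{The bound} (Theorem~\ref{thm:bound}). Under $\DM_{n+2}$, it is not not the case that all types of an impredicative universe are $(n-1)$-types. This holds for every impredicative universe, univalent or not.
\item \textit{Sharpness} (Theorem~\ref{thm:model}). There is a realizability model of $\DM_{n+3}$ with a univalent impredicative universe of $n$-types that contains all propositions, $\N$ and $K(\Z,n)$.
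\end{itemize}
The classical collapse is thus the first row of an infinite table.
\begin{center}
\begin{tabular}{lll}
law & small types are, up to $\neg\neg$ & and they may include \\ \hline
$\DM_2$ & propositions & all propositions \\
$\DM_3$ & sets & $\N$ \\
$\DM_4$ & groupoids & $\N$, $K(\Z,1)$ \\
$\DM_{n+3}$ & $n$-types & $\N$, $K(\Z,1),\dots,K(\Z,n)$
\end{tabular}
\end{center}
Every classically valid disjunction of negations is either intuitionistically valid or equivalent to some $\DM_k$. So the table settles the question for all laws of that form (Corollary~\ref{cor:classification}).

The reason for the bound is geometric. The ways of dividing truth among $k$ incompatible propositions form a type that behaves like a $(k-1)$-simplex. Impredicativity makes this simplex look contractible to small types. The law $\DM_k$ says that the simplex is equal to its boundary, which is a $(k-2)$-sphere. Hence small types have no homotopy in degree $k-2$.

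The reason for sharpness is computational. To force $\DM_k$ is to allow a program to be run $k$ times, where one unknown run may give a wrong answer or diverge. When $k\geq3$ and the answers are numbers, a majority vote repairs the error. We show that errors in cocycles can be repaired too, in all degrees up to $k-3$.

\subsection{Outline}\label{sec:outline}

Section~\ref{sec:bound} proves the bound, working entirely inside type theory. Section~\ref{sec:coherent} sets up a realizability model over partitioned assemblies that has impredicative universes in all finite dimensions. Section~\ref{sec:exact} forces $\DM_k$ in this model, proves the majority vote lemma and deduces sharpness. Section~\ref{sec:outlook} lists what remains open.

\subsection{Related work}\label{sec:relatedwork}

The case $n=0$ of the bound is known in substance. It rests on the paradox of \citet{hurkens95}, as adapted to retracts of the type of propositions by \citet{geuvers01} and to modal propositions by \citet{spiwack15}. In Lemma~\ref{lem:paradox} we use the short form of the paradox due to \citet{coquand23}. Varying a proposition in order to show that a map must be constant, unless weak excluded middle holds, is a device of \citet{booij18}. The laws $\DM_k$ axiomatize the logics of Kripke frames with at most $k-1$ maximal points, which go back to Smory\'nski; see \citet{sorbi15}. We know of no earlier result that relates a propositional law to a positive homotopy level of small types.

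The model of Section~\ref{sec:coherent} is a version of the effective $\infty$-topos of \citet{aab25}, who announce complete internal $n$-categories in it for all $n$. The $2$-dimensional case is due to \citet{awodey25}, and \citet{maruyama26a,maruyama26b} constructs dependent products, universes and sheafification in such higher exact completions. We claim no novelty for that section. We include proofs so that Theorem~\ref{thm:model} does not depend on announcements.

The local operators that force $\DM_k$ are among the finitary examples of \citet{lee13}, who show that many of these add no new number-theoretic functions. That phenomenon is the degree $0$ case of Lemma~\ref{lem:vote}. \citet{kihara21} relates such operators to computation with a bounded probability of error. Forcing a principle in a realizability model of univalent type theory by passing to null types is the method of \citet{swan21}. To our knowledge, the positive degrees of Lemma~\ref{lem:vote} and the separation of dimensions in Theorem~\ref{thm:model} are new.

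\section{De Morgan laws bound the dimension}\label{sec:bound}

\subsection{Universes and laws}\label{sec:laws}

Let $\mathbf{T}$ be intensional type theory with $\Sigma$-types, $\Pi$-types, identity types, finite sums, function extensionality, propositional truncation, and a type $\Prop$ that contains every proposition up to equivalence and in which equivalent propositions are equal. We follow the terminology of \citet{hottbook}; in particular, $\lor$ and ``merely'' are truncated. This section takes place in $\mathbf{T}$. It uses neither a univalent universe of types nor higher inductive types other than propositional truncation.

\begin{defn}\label{def:universe}
Let $U$ be a type with a family $\El$ over it. A type is \emph{small} if it is merely equivalent to some $\El(u)$. We call $U$ an \emph{impredicative universe} if identity types of small types are small, and $\prod_{x:X}\El(u_x)$ is small for every type $X$ and every $u:X\to U$.
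\end{defn}

In particular, $X\to B$ is small whenever $B$ is. We shall need the De Morgan laws with an arbitrary proposition in the role of falsity.

\begin{defn}\label{def:dm}
For a proposition $q$ and a type $X$, put $\nq X := X\to q$. The law $\DM_k(q)$ says: for all propositions $p_0,\dots,p_{k-1}$, if $\nq(p_i\land p_j)$ whenever $i\neq j$, then $\bigvee_i \nq p_i$. We write $\DM_k$ for $\DM_k(\bot)$.
\end{defn}

Clearly $\DM_k$ implies $\DM_{k+1}$. The following observation is elementary and presumably folklore.

\begin{prop}\label{prop:laws}
Let $\varphi=\bigvee_i\neg\varphi_i$ be a propositional formula that is classically but not intuitionistically valid. As a schema, $\varphi$ is equivalent to $\DM_k$ for some $k\geq2$.
\end{prop}
\begin{proof}
Let $V$ be the set of Boolean valuations of the variables of $\varphi$, and let $V_i$ be the set of those that falsify $\varphi_i$. For $v\in V$ let $p_v$ be the conjunction of literals that describes $v$. By Glivenko's theorem, $\neg\varphi_i$ is equivalent to $\bigwedge_{v\notin V_i}\neg p_v$. So each valuation lies in some $V_i$, but no $V_i$ is all of $V$. Choose $S\subseteq V$ of least size that is contained in no $V_i$, and let $k=|S|\geq 2$.

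Assume $\DM_k$. As long as $k$ of the $p_v$ are not yet refuted, the law refutes one more. Eventually fewer than $k$ valuations remain. They lie in some $V_i$, so $\neg\varphi_i$ holds. Conversely, let $(r_v)_{v\in S}$ be pairwise incompatible. In $\varphi$, replace each variable by the disjunction of the $r_v$ for which $v$ makes that variable true. Then $r_v$ implies $\varphi_i$ whenever $v\in S\setminus V_i$. Hence each disjunct $\neg\varphi_i$ refutes some $r_v$.
\end{proof}

\begin{thm}\label{thm:bound}
Let $U$ be an impredicative universe, let $n\geq0$, and let $\tau$ be the proposition that every small type is an $(n-1)$-type. For any proposition $q$ that implies $\tau$,
\[
\DM_{n+2}(q)\;\longrightarrow\;\nq\nq\tau .
\]
In particular, $\DM_{n+2}$ implies $\neg\neg\tau$.
\end{thm}

A stronger law removes the double negation.

\begin{cor}\label{cor:width}
Assume the law of bounded width $\bigvee_{i}\big(p_i\to\bigvee_{j\neq i}p_j\big)$ in $n+2$ variables. Then every type in an impredicative universe is an $(n-1)$-type. For three variables, this is uniqueness of identity proofs for small types.
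\end{cor}
\begin{proof}
The law implies $\DM_{n+2}(q)$ for every $q$. Take $q=\tau$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:bound}. We fix $U$ and $q$.

\subsection{Cones}\label{sec:cones}

Call a proposition $P$ \textit{stable} if $\nq\nq P\to P$, and let $\Prop_q$ be the type of stable propositions. It contains $\top$ and $q$, and is closed under $\land$ and under products over arbitrary types. Its least element is $q$. Since $\nq\nq$ is a monad, we may use a hypothesis $\nq\nq X$ as if it were $X$ whenever the goal has the form $\nq Y$.

\begin{lem}\label{lem:paradox}
If $B$ is small and $F:\Prop_q\to B$, then $\nq\nq(F(q)=F(\top))$.
\end{lem}
\begin{proof}
Assume $\nq(F(q)=F(\top))$; we must prove $q$. Define $T:B\to\Prop_q$ by $T(b):=\nq\nq(b=F(\top))$. If a stable proposition $P$ holds, then $P=\top$, so $T(FP)$. If $\nq P$ holds, then $P=q$, so $\nq T(FP)$ by our assumption. By stability, $T(FP)\leftrightarrow P$. Thus every stable predicate on a type $X$ has the form $T\circ p$ for some $p:X\to B$.

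Let $DX:=(X\to B)\to B$, with $D(g)(w):=\lambda p.\,w(p\circ g)$. Put
\[
V:=\prod_{u:U}\big(D(\El\,u)\to\El\,u\big)\to\El\,u,
\qquad
\inn(w):=\lambda u\,s.\;s\big(D(\lambda v.\,v\,u\,s)(w)\big),
\]
so that $\inn:DV\to V$. For any small $Y$ and any $s:DY\to Y$, evaluation at a code for $Y$ gives $h:V\to Y$ with $h\circ\inn=s\circ D(h)$. Take $Y=DV$ and $s=D(\inn)$. We get $\out:V\to DV$ with $\out\circ\inn=D(\delta)$, where $\delta:=\inn\circ\out$.

Write $v\in p$ for $T(p\,v)$, write $p\in w$ for $T(w\,p)$, and write $p\lhd v$ for $p\in\out(v)$. Then
\begin{equation}\label{eqn:unfold}
p\lhd\inn(w)\;\leftrightarrow\;p\circ\delta\in w,
\qquad\qquad
p\lhd\delta v\;\leftrightarrow\;p\circ\delta\lhd v .
\end{equation}
Choose $p_0:V\to B$ and $w_0:DV$ such that
\[
v\in p_0\;\leftrightarrow\;\forall p.\ \delta v\in p\to\nq(p\lhd v),
\qquad
p\in w_0\;\leftrightarrow\;\forall v.\ v\in p\to\nq(p\lhd v),
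\]
and put $v_0:=\inn(w_0)$. We make five deductions.
\begin{enumerate}[label=(\roman*)]
\item If $v\in p_0$ then $\delta v\in p_0$. Given $p$, apply the hypothesis to $p\circ\delta$ and use (\ref{eqn:unfold}).
\item If $p\in w_0$ then $p\circ\delta\in w_0$. Given $v$, apply the hypothesis to $\delta v$ and use (\ref{eqn:unfold}).
\item If $v_0\in p$ and $p\in w_0$ then $q$. Indeed $p\lhd v_0$ by (ii) and (\ref{eqn:unfold}), so we may apply $p\in w_0$ to $v_0$.
\item $p_0\in w_0$. If $v\in p_0$ then $\delta v\in p_0$ by (i). Applying $v\in p_0$ to $p_0$ gives $\nq(p_0\lhd v)$.
\item $v_0\in p_0$. If $\delta v_0\in p$ and $p\lhd v_0$, then $v_0\in p\circ\delta$ and $p\circ\delta\in w_0$. So (iii) gives $q$.
\end{enumerate}
Now (iii), (iv) and (v) together give $q$.
\end{proof}

\begin{defn}\label{def:cone}
A type $W$ is a \emph{cone} if there are $w_0:W$ and $H:\Prop_q\times W\to W$ with $H(\top,w)=w$ and $H(q,w)=w_0$ for all $w$. A type $W$ is \emph{acyclic for} $B$ if every $f:W\to B$ satisfies $\nq\nq\sum_{b:B}(f=\lambda w.\,b)$.
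\end{defn}

\begin{lem}\label{lem:cone}
Every cone is acyclic for every small type.
\end{lem}
\begin{proof}
Given $f:W\to B$, apply Lemma~\ref{lem:paradox} to the small type $W\to B$ and the map $t\mapsto\lambda w.\,f(H(t,w))$.
\end{proof}

\subsection{Spheres of truth values}\label{sec:spheres}

For $m\geq0$, let $\Delta^m$ be the type of tuples $x=(x_0,\dots,x_m)$ of stable propositions such that
\[
\nq(x_i\land x_j)\quad\text{for } i\neq j,
\qquad\qquad
\nq\textstyle\bigwedge_i\nq x_i .
\]
Its $i$th \textit{vertex} has $\top$ in place $i$ and $q$ elsewhere. For $m\geq1$ we define three subtypes, the \textit{boundary}, the \textit{horn} and the last \textit{facet}:
\[
\partial\Delta^m:=\Big\{x\;\Big|\;\bigvee_{i\leq m}\nq x_i\Big\},\quad
\Lambda^m:=\Big\{x\;\Big|\;\bigvee_{i<m}\nq x_i\Big\},\quad
\Phi^m:=\{x\mid\nq x_m\}.
\]
Thus $\partial\Delta^m=\Lambda^m\cup\Phi^m$. Since $\nq x_m$ means $x_m=q$, dropping the last coordinate gives $\Phi^m\simeq\Delta^{m-1}$. For $m\geq2$ this restricts to $\Lambda^m\cap\Phi^m\simeq\partial\Delta^{m-1}$.

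\begin{lem}\label{lem:horn}
The types $\Delta^m$, $\Lambda^m$ and $\Phi^m$ are cones.
\end{lem}
\begin{proof}
Put $H(t,x):=(t\land x_0,\;\dots,\;t\land x_{m-1},\;t\to x_m)$. The entries are stable and pairwise incompatible. Suppose that $\nq$ holds of all of them. From $\nq(t\to x_m)$ we get $\nq x_m$ and $\nq\nq t$, hence $t$. Then $\nq x_i$ holds for every $i$, which gives $q$. So $H(t,x)$ lies in $\Delta^m$. We have $H(\top,x)=x$, and $H(q,x)$ is the last vertex. The map $H(t,-)$ preserves $\Lambda^m$, since $\nq x_i$ implies $\nq(t\land x_i)$. Finally, $\Phi^m\simeq\Delta^{m-1}$.
\end{proof}

Maps out of a union of two subtypes can be glued together by applying the next lemma at each point.

\begin{lem}\label{lem:glue}
Let $P$ and $Q$ be propositions, and let $f:P\to B$, $g:Q\to B$ and $h:\prod_{p,r}f(p)=g(r)$. If $P\lor Q$, then there is a contractible type of quadruples consisting of $b:B$, $\alpha:\prod_p f(p)=b$, $\beta:\prod_r g(r)=b$ and a proof of $\prod_{p,r}\alpha(p)=h(p,r)\cdot\beta(r)$.
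\end{lem}
\begin{proof}
Contractibility is a proposition, so by symmetry we may assume $P$. Then $(b,\alpha)$ ranges over a based path space. For each $r$, the path $\beta(r)$ together with its equation ranges over a fibre of the equivalence $h(p,r)\cdot(-)$.
\end{proof}

\begin{lem}\label{lem:step}
Let $m\geq2$, let $B$ be small and let $b:B$. If $\partial\Delta^m$ is acyclic for $B$, then $\partial\Delta^{m-1}$ is acyclic for the loop space $\Omega(B,b)$.
\end{lem}
\begin{proof}
Let $g:\Lambda^m\cap\Phi^m\to(b=b)$. Glue the constant maps at $b$ on $\Lambda^m$ and on $\Phi^m$ along $g$, to obtain $f:\partial\Delta^m\to B$. As the goal has the form $\nq Y$, we may assume that $f$ is constant, with value $b'$. Lemma~\ref{lem:glue} then provides maps
\[
\alpha:\Lambda^m\to(b=b'),\qquad\beta:\Phi^m\to(b=b')
\]
such that $\alpha(x)=g(x)\cdot\beta(x)$ on the intersection. The type $b=b'$ is small. So by Lemmas~\ref{lem:cone} and~\ref{lem:horn} we may also assume that $\alpha$ and $\beta$ are constant. Then so is $g=\alpha\cdot\beta^{-1}$.
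\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $I$ be the type of triples $(u,a,\ell)$ with $u:U$, $a:\El(u)$ and $\ell:\Omega^n(\El(u),a)$. The type
\[
A:=\prod_{(u,a,\ell):I}\El(u)
\]
is small, and is pointed by $(u,a,\ell)\mapsto a$. By function extensionality, $\Omega^nA$ is the product of the types $\Omega^n(\El(u),a)$. So it contains the element $\ell^*:=(u,a,\ell)\mapsto\ell$. Write $\refl$ for its base point. A type is an $(n-1)$-type if and only if all its $n$-fold loop spaces are contractible \citep[Theorem 7.2.9]{hottbook}. Hence $\tau$ holds if and only if $\ell^*=\refl$.

The law $\DM_{n+2}(q)$ implies that $\partial\Delta^{n+1}$ is all of $\Delta^{n+1}$. It is therefore a cone, and is acyclic for $A$. After $n$ applications of Lemma~\ref{lem:step}, $\partial\Delta^1$ is acyclic for $\Omega^nA$.

Define $f:\partial\Delta^1\to\Omega^nA$ to be $\ell^*$ where $\nq x_0$ holds and $\refl$ where $\nq x_1$ holds. Where both hold we have $q$, hence $\tau$, hence $\ell^*=\refl$. So Lemma~\ref{lem:glue} applies. The values of $f$ at the two vertices are $\refl$ and $\ell^*$. Acyclicity gives $\nq\nq(\ell^*=\refl)$, and so $\nq\nq\tau$.
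\end{proof}

\begin{rem}
The proof uses $\Prop$ only through $\Prop_q$. If $U$ is univalent and $q$ is small, then every stable proposition $P\simeq\nq\nq P$ is small, and $\Prop_q$ can be defined as a subtype of $U$. So the theorem also applies to models without propositional resizing, such as cubical assemblies.
\end{rem}

\section{Coherent types over partitioned assemblies}\label{sec:coherent}

\subsection{Representable and modest types}\label{sec:representable}

A \textit{partitioned assembly} is a set $Q$ with a function $|{-}|:Q\to\N$ that assigns realizers. A morphism is a function $f$ for which some partial recursive function sends each $|z|$ to $|f(z)|$. We write $\nabla S$ for the set $S$ with all realizers $0$, and $\N$ for the natural numbers realized by themselves. Let $\mathbf{P}$ be the category of partitioned assemblies whose underlying sets lie in $V_{\omega+\omega}$. It is small and extensive, and has finite limits.

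Let $\cX$ be the $\infty$-category of functors from $\mathbf{P}^{\mathrm{op}}$ to spaces that preserve finite products. By extensivity, this is the $\infty$-topos of sheaves for finite coproduct decompositions \citep[Lemma 2.4]{bachmann21}. The Yoneda embedding preserves finite limits and finite coproducts, and we suppress it. Truncations and images of spaces commute with finite products, so in $\cX$ they are computed objectwise, as are limits. Consequently, something merely exists at a stage $Q\in\mathbf{P}$ exactly when there is a witness at that stage.

We use the internal language of $\cX$, which is homotopy type theory with pushouts and univalent universes \citep{shulman19}. For this we assume enough inaccessible cardinals. The types classified below have small values at every stage, so each is equivalent to a type in the first universe. We therefore omit universe levels.

A type at stage $Q$ is \textit{representable} if it is given by a morphism $P\to Q$ of $\mathbf{P}$. It is \textit{modest} if moreover distinct elements of any one fibre have distinct realizers. Both conditions are stable under restriction and under gluing along finite coproducts. So they define subtypes $\cM\subseteq\cR$ of the universe.

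\begin{lem}\label{lem:basic}
Let $\cK$ be $\cR$ or $\cM$. The following hold internally.
\begin{enumerate}[label=(\alph*)]
\item $\cK$ consists of sets, contains $0$, $1$, $2$ and $\N$, and is closed under $\Sigma$-types and identity types.
\item If $P:\cR$ and $A$ is any family over $P$, then $\prod_p\|A(p)\|$ implies $\|\prod_pA(p)\|$.
\item If $P:\cR$ and $B:P\to\cK$, there merely exists a surjection onto $\prod_pB(p)$ from a type in $\cK$.
\item If $P:\cR$, there merely exists $M:\cM$ with maps $P\to M$ and $M\to P$.
\item There is a surjection $\nabla\mathcal{P}(\N)\to\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue at a stage $Q$. For (a), note that injective morphisms are modest, and that modest morphisms compose because morphisms preserve equality of realizers. For (b), the hypothesis says that $A$ is merely inhabited at stage $P$. So it has a section over $P$.

For (c), let $C$ be the set of triples $(z,s,e)$, where $z\in Q$, $s$ is a section of $B_z\to P_z$, and $e$ is an index that sends $|p|$ to $|s(p)|$ for all $p\in P_z$. Realize the triple by $\langle|z|,e\rangle$. Evaluation gives a map $C\to\prod_pB(p)$, which is surjective at every stage by the $s$-$m$-$n$ theorem. If $B\to P$ is modest, then $z$ and $e$ determine $s$. So $C\to Q$ is modest.

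For (d) and (e), let $S_z:=\{|p| : p\in P_z\}$. Let $M$ be the set of pairs $(z,t)$ with $t\in S_z$, realized by $\langle|z|,t\rangle$. The evident morphism $P\to M$ has a section, by the axiom of choice. It is an isomorphism if $P\to Q$ is modest. Finally, $M$ is the pullback along $S:Q\to\nabla\mathcal{P}(\N)$ of one fixed modest family.
\end{proof}

\subsection{Products and universes}\label{sec:universes}

\begin{defn}\label{def:coherent}
Let $\cK$ be $\cR$ or $\cM$. A type is \emph{$\cK$-covered} if there merely exists a surjection onto it from a type in $\cK$. Let $\cK_{-2}$ consist of the contractible types, and let $\cK_{n+1}$ consist of the $\cK$-covered types whose identity types lie in $\cK_n$. A type or family is \emph{coherent} if it lies in $\cR_n$ for some external $n$.
\end{defn}

The members of $\cK_n$ are $n$-types. We have $\cK\subseteq\cK_0$, $\cK_n\subseteq\cK_{n+1}$ and $\cM_n\subseteq\cR_n$. By Lemma~\ref{lem:basic}(d), $\cR_{-1}=\cM_{-1}$, and this class contains every coherent proposition.

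\begin{prop}\label{prop:closure}
The class $\cK_n$ is closed under $\Sigma$-types and identity types. If $A$ lies in $\cK_n$, then $\|A\|_r$ lies in $\cK_r$. If $X$ is coherent and $A:X\to\cK_n$, then $\prod_xA(x)$ lies in $\cK_n$.
\end{prop}
\begin{proof}
Closure under identity types is immediate. To cover $\sum_aB(a)$, take a cover $f:P\to A$ and use Lemma~\ref{lem:basic}(b) to choose a cover of each $B(fp)$. Identity types of sums are sums of identity types, so closure under $\Sigma$ follows by induction on $n$. A cover of $A$ also covers $\|A\|_{r+1}$, whose identity types are merely of the form $\|a=b\|_r$. So the claim about truncations follows by induction on $r$.

Suppose that $P:\cR$ and $A:P\to\cK_n$, with $n\geq-1$. Choose covers $B(p)\to A(p)$. The map $\prod_pB(p)\to\prod_pA(p)$ is surjective by Lemma~\ref{lem:basic}(b). So $\prod_pA(p)$ is $\cK$-covered, by Lemma~\ref{lem:basic}(c). Its identity types are products of identity types. By induction on $n$, it lies in $\cK_n$.

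Now fix $n\geq-1$, and call $X$ \textit{good} if products over $X$ preserve $\cK_n$. Representable types are good, as just shown. Good types are closed under $\Sigma$, by currying. They are closed under pushouts, since $\cK_n$ is closed under pullbacks. We show by induction on $m$ that the members of $\cR_m$ are good, the case $m=-2$ being trivial.

Let $X$ lie in $\cR_{m+1}$. Take a cover $f:P\to X$, with fibres $F_x$. Write $F_x^{*r}$ for the $r$-fold join, and put
\[
Z_{r,s}:=\sum_{x:X}F_x^{*r}\times F_x^{\,s}\qquad(r\geq1,\ s\geq0).
\]
The type $Z_{1,s}\simeq\sum_pF_{fp}^{\,s}$ is built by $\Sigma$ from $P$ and identity types of $X$, so it is good. The type $Z_{r+1,s}$ is the pushout of $Z_{r,s}\leftarrow Z_{r,s+1}\to Z_{1,s}$. Hence every $Z_{r,s}$ is good. The $r$-fold join of a merely inhabited type is $(r-2)$-connected \citep{rijke17}. So $Z_{n+2,0}\to X$ is $n$-connected, and induces an equivalence on products of $n$-types. Therefore $X$ is good.
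\end{proof}

We write $K(G,m)$ for Eilenberg--MacLane types, where $K(G,0)=G$ and $G$ is abelian if $m\geq2$. For $m\geq1$, every pointed $(m-1)$-connected $m$-type is $K(G,m)$ for $G$ its $m$-fold loop space, and pointed equivalences correspond to group isomorphisms \citep{buchholtz18}. If $G$ lies in $\cM_0$, then $K(G,m)$ lies in $\cM_m$: for $m\geq1$ it is covered by $1$, and its identity types are merely equivalent to $K(G,m-1)$.

\begin{prop}\label{prop:universe}
For $n\geq-1$, the type $\cM_n$ lies in $\cR_{n+1}$.
\end{prop}
\begin{proof}
By univalence and Proposition~\ref{prop:closure}, the identity types of $\cM_n$ lie in $\cR_n$. So it suffices to find a surjection onto $\cM_n$ from a coherent type. We use induction on $n$. Write $S\mapsto M_S$ for the surjection of Lemma~\ref{lem:basic}(e).

For $n=-1$, take $S\mapsto\|M_S\|$. For $n=0$, take the coherent type of pairs $(S,E)$, where $E:M_S\times M_S\to\cM_{-1}$ is an equivalence relation, and send $(S,E)$ to $M_S/E$.

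For $n\geq1$, let $\mathcal{C}$ be the type of $(n-1)$-connected members of $\cM_n$. The type of groups in $\cM_0$ (abelian if $n\geq2$) is coherent, and surjects onto $\mathcal{C}$ by $G\mapsto K(G,n)$. So $\mathcal{C}$ is coherent, and hence so is $\sum_{B:\cM_{n-1}}(B\to\mathcal{C})$. Taking sums maps this type to $\cM_n$. The map is surjective, because $A$ is the sum of the fibres of $A\to\|A\|_{n-1}$.
\end{proof}

The representable type $\N$ is not the natural numbers object of $\cX$, but it serves as one for coherent types.

\begin{prop}\label{prop:nat}
The type $\N$ satisfies induction for coherent families, with propositional computation rules. Church's thesis (every function $\N\to\N$ merely has a recursive index) and Markov's principle hold.
\end{prop}
\begin{proof}
Let $A:\N\to\cR_n$, $a:A(0)$ and $s:\prod_iA(i)\to A(i+1)$. A \textit{solution} is a section $f$ together with paths $f(0)=a$ and $f(i+1)=s_i(f(i))$. We show by induction on $n$ that the type of solutions is contractible. This is trivial for $n=-2$. An identification of two solutions $f$ and $g$ is a solution of a problem of the same kind for the family $f(i)=g(i)$ \citep[compare][]{awodey17}. So by the induction hypothesis the solutions form a proposition. To see that one merely exists, use Lemma~\ref{lem:basic}(b) to choose covers $P(i)\to A(i)$ and lifts of $a$ and $s$. Then apply primitive recursion in $\mathbf{P}$.

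At stage $Q$, a function $\N\to\N$ is a morphism $Q\times\N\to\N$, so the $s$-$m$-$n$ theorem supplies an index. If a decidable predicate on $\N$ is not empty at stage $Q$, then it has a witness at each point of $Q$. Unbounded search finds one.
\end{proof}

\section{Impredicative universes of exact dimension}\label{sec:exact}

By a \textit{countable group} we mean a group structure on a decidable subset of $\N$. By a \textit{model} we mean a class of types of $\cX$ that interprets the type formers. The rules for truncation and for $\N$, and the closure conditions on universes, are to hold up to identification or equivalence.

\begin{thm}\label{thm:model}
For each $n\geq0$ there is a non-degenerate model $\cE_n$ of $\mathbf{T}$ with natural numbers that satisfies Church's thesis, Markov's principle and $\DM_{n+3}$, and has the following properties.
\begin{enumerate}
\item It has a univalent impredicative universe of $n$-types that is closed under $\Sigma$. This universe contains every proposition, $\N$, and $K(G,m)$ for every $m\leq n$ and every countable group $G$ (abelian if $m\geq2$).
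\item It has a type $K(\Z/2,n+1)$, and none of its impredicative universes contains this type.
\end{enumerate}
\end{thm}

We shall obtain $\cE_n$ by discarding the coherent types that are incompatible with $\DM_{n+3}$. The point is to show that enough types remain.

\subsection{Local types}\label{sec:local}

Fix $k\geq3$, and identify $k$ with $\{0,\dots,k-1\}$. An element $x:\nabla k$ at stage $Q$ is an arbitrary function $x:Q\to k$. For $i<k$, the proposition $x\neq i$ is represented by the subassembly $\{z\in Q : x(z)\neq i\}$. Put
\[
L(x):=\bigvee_{i<k}(x\neq i).
\]

\begin{defn}\label{def:local}
A type $A$ is \emph{local} if the diagonal $A\to(L(x)\to A)$ is an equivalence for every $x:\nabla k$.
\end{defn}

Local types are the null types for the family $L$. So they include $1$, and are closed under $\Sigma$-types, identity types and arbitrary products \citep{rijke20}. The type $0$ is local, because $L(x)$ holds at each point of each stage and therefore $\neg\neg L(x)$ holds. For coherent $A$, locality is a coherent proposition by Proposition~\ref{prop:closure}.

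\subsection{A higher majority vote}\label{sec:vote}

Let $G$ be a countable group at stage $Q$. This amounts to groups $G_z\subseteq\N$, for $z\in Q$, whose membership relations and operations can be computed from $|z|$. For a subassembly $Q'\subseteq Q$, the group $G(Q')$ of sections consists of the functions $g$ on $Q'$ such that $g(z)\in G_z$ and some partial recursive function sends each $|z|$ to $g(z)$.

Let $I$ be a finite set and $x:Q\to I$ any function. For $S\subseteq I$ put
\[
Q_S:=\{z\in Q : x(z)\notin S\}.
\]
When $G$ is abelian, we form the augmented \v{C}ech complex $C^\bullet(Q,I)$. An element of $C^r$ is an alternating family of sections $c_{i_0\dots i_r}\in G(Q_{\{i_0,\dots,i_r\}})$. In particular $C^{-1}=G(Q)$, and we put $C^{-2}=0$. The differential $d$ is the usual alternating sum of restrictions.

\begin{lem}\label{lem:vote}
The complex $C^\bullet(Q,I)$ is exact at $C^r$ for $-1\leq r\leq|I|-3$.
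\end{lem}
\begin{proof}
We use induction on $r$, for all $Q$, $I$, $x$ and $G$ at once. If $r=-1$ then $|I|\geq2$, so every point of $Q$ lies in some $Q_{\{i\}}$. Hence $d$ is injective on $C^{-1}$.

Let $r\geq0$ and let $c\in C^r$ be a cocycle. Order $I$. For each increasing tuple $\vec\imath$ choose a partial recursive function $\phi_{\vec\imath}$ that computes $c_{\vec\imath}$. We know nothing about $\phi_{\vec\imath}(|z|)$ when $x(z)$ occurs in $\vec\imath$.

\textit{Step 1: search.} Say that $y\in I$ is \textit{safe} at $z$ if the values $\phi_{\vec\imath}(|z|)$, for the tuples $\vec\imath$ that avoid $y$, are all defined, lie in $G_z$, and satisfy all the cocycle equations whose indices avoid $y$. Safety is semi-decidable from $|z|$, and $x(z)$ is safe at $z$. So by running all these computations in parallel we can compute from $|z|$ some safe $y$. It need not be $x(z)$. This computation splits $Q$ into a finite coproduct, and the complex into the corresponding product. We may therefore assume that a single $y$ is safe at every point of $Q$.

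\textit{Step 2: clear the indices other than $y$.} The $\phi_{\vec\imath}$ now define a cocycle on the full simplex with vertex set $I\setminus\{y\}$, with coefficients in the fixed group $G(Q)$. It restricts to $c$ on the tuples that avoid $y$. The augmented cochain complex of a non-empty simplex is exact, so this cocycle is $d\tilde b$ for some $\tilde b$. Extend $\tilde b$ by zero on tuples that contain $y$, and restrict it to an element $b\in C^{r-1}$. After replacing $c$ by $c-db$, we may assume that $c$ vanishes on all tuples that avoid $y$.

\textit{Step 3: pass to the link of $y$.} The function $x$ maps $Q_{\{y\}}$ into $I\setminus\{y\}$. So the formula $c'_{i_1\dots i_r}:=c_{y\,i_1\dots i_r}$ defines an element of $C^{r-1}(Q_{\{y\}},I\setminus\{y\})$. It is a cocycle, because
\[
0=(dc)_{y\,i_0\dots i_r}=c_{i_0\dots i_r}-(dc')_{i_0\dots i_r}=-(dc')_{i_0\dots i_r}.
\]
Since $r-1\leq|I\setminus\{y\}|-3$, the induction hypothesis gives $c'=db'$. If $r=0$, this says that $c'=0$, so $c=0$. If $r\geq1$, put $b_{y\,\vec\imath}:=-b'_{\vec\imath}$, and let $b$ vanish on tuples that avoid $y$. Then $db=c$.
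\end{proof}

For $r=0$ and $|I|=3$, the algorithm waits until two of three computations agree and returns their common value.

\begin{prop}\label{prop:local}
The type $\N$ is local. If $G$ is a countable group (abelian if $m\geq2$) and $m\leq k-3$, then $K(G,m)$ is local.
\end{prop}
\begin{proof}
Work at a stage $Q$, with $x:Q\to k$. There $L(x)$ is the union of the subobjects $Q_{\{i\}}$. Hence it is the colimit of their intersections $Q_S$, for $\emptyset\neq S\subseteq k$. Since $K(G,m)$ is computed objectwise, we must show that
\begin{equation}\label{eqn:descent}
K\big(G(Q),m\big)\longrightarrow\lim_{S\neq\emptyset}K\big(G(Q_S),m\big)
\end{equation}
is an equivalence of spaces.

Suppose that $G$ is abelian. For $0\leq t\leq m$, the $t$th homotopy group of the limit is the cohomology of the unaugmented \v{C}ech complex in degree $m-t$. By Lemma~\ref{lem:vote}, this is $G(Q)$ for $t=m$ and zero otherwise. So (\ref{eqn:descent}) is an equivalence. Taking $G=\Z$ and $m=0$ shows that $\N$ is local. Since $0$ and $1$ are local, so is every decidable subset of $\N$.

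There remains the case of non-abelian $G$ with $m=1$, where $k\geq4$. As the set $G$ is local, (\ref{eqn:descent}) is an embedding. So it suffices to show that every family $c_{ij}\in G(Q_{\{i,j\}})$ with $c_{ij}c_{jl}=c_{il}$ is a coboundary. By Step~1 above we may assume that there is an index $y$ such that the $c_{ij}$ with $i,j\neq y$ extend to a cocycle with values in $G(Q)$. That cocycle is a coboundary. Twisting by it, we may assume that $c_{ij}=1$ for $i,j\neq y$. Then $c_{yi}$ and $c_{yj}$ agree wherever both are defined. There are $k-1\geq3$ such indices, so by Lemma~\ref{lem:vote} in degree $0$ the numerical functions $c_{yi}$ are restrictions of a single computable function $g$ on $Q_{\{y\}}$. Its values lie in the groups $G_z$. Thus $c_{ij}=b_i^{-1}b_j$ for all $i$ and $j$, where $b_y=g^{-1}$ and $b_i=1$ for $i\neq y$.
\end{proof}

\subsection{The model}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
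Put $k=n+3$, and let $\cE_n$ consist of the types that are coherent and local. By Proposition~\ref{prop:closure}, this class is closed under $\Sigma$, $\Pi$ and identity types. It contains $0$, $1$, $2$ and $\N$ by Proposition~\ref{prop:local}, and so it is closed under finite sums. Function extensionality is inherited from $\cX$, and induction on $\N$ from Proposition~\ref{prop:nat}. The model is non-degenerate because $0$ has no global element in $\cX$.

\textit{Universes.} For $m\geq-1$, let $U_m$ be the type of local members of $\cM_m$. It is coherent by Proposition~\ref{prop:universe}. We claim that it is local. Send a family $A:L(x)\to U_m$ to its product, which lies in $U_m$ by Proposition~\ref{prop:closure}. If the family is constant at $A_0$, the product is equivalent to $A_0$ because $A_0$ is local. Given any $l:L(x)$, the product is equivalent to $A(l)$ because $L(x)$ is a proposition. By univalence, taking products is therefore inverse to the diagonal.

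So $U_m$ belongs to $\cE_n$. It is univalent, being a subtype of a univalent universe. By Proposition~\ref{prop:closure} it is closed under $\Sigma$-types, identity types and products over all types of $\cE_n$. Since $\cR_{-1}=\cM_{-1}$, the type $U_{-1}$ contains all propositions of $\cE_n$, and we take it as $\Prop$. The truncation of $X$ in $\cE_n$ is
\[
\|X\|':=\prod_{P:U_{-1}}(X\to P)\to P .
\]
Thus $\cE_n$ is a model of $\mathbf{T}$. The truncation $\|X\|$ of $\cX$ implies $\|X\|'$. Hence Church's thesis and Markov's principle carry over from Proposition~\ref{prop:nat}, and connected types remain connected. By Proposition~\ref{prop:local}, the universe $U_n$ has all the properties listed in part~1.

\textit{The law $\DM_k$.} Let $p_0,\dots,p_{k-1}$ be pairwise incompatible propositions of $\cE_n$ at stage $Q$. Each $p_i$ is the truncation of a representable type $P_i\to Q$, and the images of the $P_i$ are pairwise disjoint subsets of $Q$. Define $x(z)=i$ if $z$ lies in the image of $P_i$, and $x(z)=0$ if it lies in none of the images. Then $x\neq i$ implies $\neg p_i$. So $L(x)$ implies $\|\sum_i\neg p_i\|'$. This proposition is local, and therefore holds.

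\textit{Part 2.} Let $K:=K(\Z/2,n)$, and consider the type $\sum_{A:U_n}\|A=K\|'$ of $\cE_n$. It is pointed and connected there. By univalence, its loop space is the type of self-equivalences of $K$. That type is equivalent to $K$, since $K$ is a group-like H-space with a contractible type of pointed self-equivalences. So we have constructed $K(\Z/2,n+1)$. Its $(n+1)$-fold loop space is $\Z/2$, and hence it is not an $n$-type. As $\DM_{n+3}$ holds, Theorem~\ref{thm:bound} shows that it lies in no impredicative universe.
\end{proof}

\begin{cor}\label{cor:classification}
Let $\varphi$ be a disjunction of negations that is classically but not intuitionistically valid, and let $k$ be as in Proposition~\ref{prop:laws}. Over $\mathbf{T}$, the schema $\varphi$ is consistent with an impredicative universe containing a pointed type whose $n$-fold loop space has two distinct elements if and only if $n\leq k-3$.
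\end{cor}
\begin{proof}
If $n\leq k-3$, use $K(\Z/2,n)$ in the model $\cE_{k-3}$. Otherwise $\DM_k$ implies $\DM_{n+2}$, and Theorem~\ref{thm:bound} applies.
\end{proof}

\section{Outlook}\label{sec:outlook}

Impredicativity comes in strictly increasing degrees, one for each dimension, and the De Morgan laws separate them. In $\cE_0$ there is a univalent impredicative universe of sets containing $\N$ and all propositions, yet no impredicative universe contains a non-trivial loop. So the passage from sets to groupoids made by \citet{speight24} cannot be carried out in an arbitrary model, even in the presence of univalence, resizing and Church's thesis. In the other direction, any model of $\mathbf{T}$ with an impredicative universe containing $K(\Z/2,1)$ must refute $\DM_3$. One that contains every $K(\Z/2,n)$ must refute every $\DM_k$.

We have shown that $\DM_k$ is an obstruction, and that it obstructs no more than Theorem~\ref{thm:bound} says. We have not shown that it is the only obstruction.
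\begin{itemize}
\item If $\DM_{n+2}$ fails in a subtopos of the effective $\infty$-topos, must some impredicative universe there contain $K(\Z/2,n)$?
\item Is the bound in Corollary~\ref{cor:width} sharp? We do not know whether any law of bounded width is consistent with an impredicative universe containing $2$.
\end{itemize}
Finally, Step~1 in the proof of Lemma~\ref{lem:vote} runs several computations in parallel. We do not know what the dimension of impredicativity becomes when $\DM_k$ is forced over sequential realizers, such as terms of the untyped $\lambda$-calculus.

\end{document}
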